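# Equivariant Wilson Spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Wilson proved in [W] that the spaces $\underline{MU}^{2n}=\Omega^\infty\Sigma^{2n}MU$ can be built from cells of even dimension, and Ravenel and Wilson [RW] described their homology by generators and relations. These theorems underlie the unstable Adams–Novikov resolution and the theory of unstable operations in complex cobordism.

Hill and Hopkins [HH] extended the homological statement to Real bordism. Their motivation was the Wilson space hypothesis in motivic homotopy theory, whose resolution by Bachmann and Hopkins is reported in [ABH]. They suggested that the phenomenon should be a very general one. In this paper we determine how far it extends to tom Dieck's equivariant bordism spectra $MU_G$ [tD].

For a compact Lie group $G$, consider the $G$-spaces
$$\underline{MU}_G^{2n}=\Omega^\infty\Sigma^{2n}MU_G .$$
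By the Thom isomorphism these include $\Omega^\infty S^V\wedge MU_G$ for every virtual complex representation $V$.

**Theorem 1.** *Let $G$ be a compact Lie group and $n\in\mathbb Z$. There is an equivalence of $MU_G$-modules of the form*
$$MU_G\wedge\bigvee S^{2n_\alpha}\simeq MU_G\wedge(\underline{MU}_G^{2n})_+$$
*if and only if $G$ is abelian.*

Call a module of this form *free*. It follows that if $A$ is abelian and $MU_A\wedge Y$ is free, then every term of the unstable $MU_A$-Adams resolution of $Y$ is the zeroth space of a free module.

We also give generators and relations for the homology (Theorem 3.1). This leads to a classification of unstable operations. Let $\mathcal P_A$ be the full subcategory of the homotopy category of $A$-spaces on the finite products of projective spaces of nonzero finite dimensional complex representations.

**Theorem 2.** *Let $A$ be an abelian compact Lie group and $E$ an $MU_A$-module. Every natural transformation $MU_A^{2n}(-)\to E^m_A(-)$ of set valued functors on $\mathcal P_A$ extends uniquely to all $A$-spaces.*

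There is a Real refinement. Let $\hat A=A\rtimes C_2$, with $C_2$ acting by inversion. Examples are $O(2)$ and the dihedral groups. Complex conjugation promotes $MU_A$ to an $\hat A$-spectrum $M\mathbb R_A$. Write $\rho$ for the regular representation of $C_2$.

**Theorem 3.** *For every abelian compact Lie group $A$ and every $n\in\mathbb Z$ there is an $\hat A$-equivalence*
$$M\mathbb R_A\wedge\bigvee S^{n_\alpha\rho}\simeq M\mathbb R_A\wedge(\Omega^\infty S^{n\rho}\wedge M\mathbb R_A)_+ .$$

For the trivial group these are the theorems of [W], [RW] and [HH], which we use as input. They describe the fixed point spaces one at a time, but this does not give freeness. For example, the fixed point spaces of $EC_p$ and $\tilde EC_p$ have even cells, yet the homology of the first is not even and that of the second is not projective. The induction by dimension count in [HH] is also unavailable, since $MU_A$ is neither bounded below nor of finite type.

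The paper is organized as follows. In §1 we show that the $B$-fixed points of $MU_A$ are projective over $MU_{A/B}$. From this we deduce in §2 that the homology of $\underline{MU}_A^{2n}$ is flat, and in §3 we find its presentation. The passage from flat to free is the main difficulty. It depends on a result about elementary abelian groups, proved in §4 using Lannes' functor $T$. Theorem 1 is proved in §5 and Theorem 3 in §6. Conventions are collected in the appendix. As in [HH], the results proved here are homological; we do not construct unstable cell decompositions.

The reduction to split characters in §§2–3 is modeled on Hausmann's work [Ha]. The formulation of Theorem 2 follows Kashiwabara [K] and Vishik [V]. Section 4 adapts the localization method of Dwyer and Wilkerson [DW], and uses changes of coordinate in the spirit of Hausmann and Meier [HaM].

## 1. Equivariant bordism

In this section we recall the structure of the coefficients of $MU_A$ and analyze its fixed point spectra. From now on $A$ is an abelian compact Lie group with character group $A^*$, $T$ is a torus, and $\mathbb T$ is the circle. Put $L=MU_*$ and $L_A=\pi_*^AMU_A$.

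### 1.1. Euler classes

We use three known facts.

1. The $MU_G$ are commutative ring spectra. A homomorphism $q:G\to G'$ induces, functorially, a ring map $q^*MU_{G'}\to MU_G$, which is an equivalence when $q$ is injective [S, §6.1]. For surjective $q$ it is called *inflation*.
2. $L_A$ is a free $L$-module on countably many generators of even degree (Löffler, Comezaña [Co]).
3. $L_A$ carries the universal $A$-equivariant formal group law in the sense of [CGK] (Hausmann [Ha]).

A character $\chi$ has an Euler class $e_\chi\in L_A$ of degree $-2$. If $\chi$ is surjective then $S(\chi)=A/\ker\chi$, so every module $N$ has a Gysin sequence
$$\cdots\to\pi^A_{*+2}N\xrightarrow{e_\chi}\pi_*^AN\to\pi_*^{\ker\chi}N\to\cdots.\tag{1.1}$$
By evenness, for $B\subset T$ the Euler classes of a basis of $(T/B)^*$ form a regular sequence in $L_T$ with quotient $L_B$. Pulling back from $\mathbb T^2$ gives $e_{\chi\psi^{\pm1}}\in(e_\chi,e_\psi)$. Embedding $A$ in a torus, we see that $L_A\to L_B$ is onto for every $B\subset A$. Its kernel $I_B$ is generated by the Euler classes of any set of generators of $(A/B)^*$.

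Let $S_B\subset L_A$ be the multiplicative set generated by the $e_\chi$ with $\chi|_B\ne1$. Elements of $S_A$ will be called *Euler products*. Put $\Phi_B=S_B^{-1}L_B$. For a prime $\mathfrak p\subset L_A$, the characters with $e_\chi\in\mathfrak p$ form a subgroup $(A/B)^*$. Thus $\operatorname{Spec}L_A$ is the disjoint union of the *strata* $\operatorname{Spec}\Phi_B$.

### 1.2. Geometric fixed points

Let $A'=A/B$. The geometric fixed points $\Phi^BMU_A$ form an $MU_{A'}$-module with coefficients $S_B^{-1}L_A$.

Write a complete complex $A'$-universe as a sum of characters $\mathcal U'=\bigoplus\alpha_i$, and let $\mathcal L$ be the tautological bundle on $\mathbb P(\mathcal U')$. The classes $y_i=\prod_{j\le i}e(\alpha_j^{-1}\mathcal L)$, $i\ge0$, are a topological basis of its cohomology [CGK]. Extend each nontrivial $\chi\in B^*$ to some $\tilde\chi\in A^*$, and define $\beta_{\chi,i}\in L_A$ by $e(\tilde\chi\mathcal L)=\sum\beta_{\chi,i}y_i$. Restriction to fixed points gives finite sums
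$$e_{\tilde\chi\alpha}=\beta_{\chi,0}+\sum_{i>0}y_i(\alpha)\beta_{\chi,i},\qquad\alpha\in(A')^*,\quad y_i(\alpha)\in L_{A'}.\tag{1.2}$$

**Proposition 1.3.** *The ring $S_B^{-1}L_A$ is obtained from the polynomial ring $L_{A'}[\beta_{\chi,i}]$ by inverting the linear forms (1.2). The $MU_{A'}$-module $\Phi^BMU_A$ is free, with a basis containing $1$.*

*Proof.* By Hausmann's theorem, $S_B^{-1}L_A$ classifies the $A$-equivariant formal group laws $\mathbb G$ whose coordinate is invertible at the characters outside $(A')^*$. Let $\mathbb G'$ be the completion of $\mathbb G$ along $(A')^*$. Then $\mathbb G$ is the disjoint union of $\mathbb G'$ and its translates by the $\tilde\chi$, and as a group it is the pushout of $\mathbb G'\leftarrow(A')^*\to A^*$. So the data amount to an $A'$-equivariant formal group law together with an invertible function on each translate. This is the first assertion.

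The localization is a sequential colimit of copies of $L_{A'}[\beta_{\chi,i}]$, each map being multiplication by one of the forms (1.2). Such a form is monic in $\beta_{\chi,0}$, so each map is injective with free cokernel. Hence the colimit is free. The description is compatible with restriction to subgroups containing $B$, so a basis gives an equivalence of $A'$-spectra. ∎

In particular $S_B^{-1}L_A$ is faithfully flat over $L_{A'}$, and for every $A$-space $Y$
$$S_B^{-1}MU_*^A(Y)\cong S_B^{-1}L_A\otimes_{L_{A'}}MU_*^{A'}(Y^B).\tag{1.4}$$

### 1.3. Fixed points

**Proposition 1.5.** *The $MU_{A/B}$-module $(MU_A)^B$ is projective. If $B$ is a torus, then $(MU_A)^B\to\Phi^BMU_A$ is a split monomorphism of modules.*

*Proof.* Both kinds of fixed points commute with wedges and can be taken in stages. With Proposition 1.3, this reduces us to $B=C_p$ and $B=\mathbb T$.

Write $N=(MU_A)^B$. Choose $z\in A^*$ faithful on $B$. Then $E=S(z\otimes\mathcal U')$ is the universal space for the family of subgroups meeting $B$ trivially. Inflation is an equivalence on those subgroups, so the Adams isomorphism gives
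$$(E_+\wedge MU_A)^B\simeq\Sigma^{\dim B}MU_{A'}\wedge(E/B)_+.\tag{1.6}$$

Suppose $B=C_p$. Then (1.6) is the fiber of $N\to\Phi^BMU_A$. The space $E/B$ is the circle bundle of a line bundle $\xi$ on $\mathbb P(\mathcal U')$. So (1.6) is also the fiber of a map $F_1\to F_0$ of free modules, obtained by smashing $MU_{A'}$ with $\mathbb P(\mathcal U')_+\to\mathbb P(\mathcal U')^\xi$. The cofiber of the resulting map $\Sigma^{-1}F_0\to N$ is an extension of $\Phi^BMU_A$ by $F_1$, hence is free. But that map is null because $L_A$ is even. So $N\vee F_0$ is free.

Suppose $B=\mathbb T$. Filter the family of subgroups $H\not\supset B$ by the order of $H\cap B$. This filters the fiber of $N\to\Phi^BMU_A$ with layers
$$(E_{m+}\wedge\Phi^{C_m}MU_A)^{\mathbb T/C_m},\qquad m=1,2,\dots,$$
where $E_m$ is the space $E$ for $\mathbb T/C_m\subset A/C_m$. By Proposition 1.3 and (1.6), each layer is a wedge of odd suspensions of the free module $MU_{A'}\wedge\mathbb P(\mathcal U')_+$. So the fiber is $\Sigma^{-1}F_0$ with $F_0$ free. Again its map to $N$ is null, and $\Phi^BMU_A\simeq N\vee F_0$. ∎

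The next lemma will let us ignore almost all subgroups when $\dim A>0$.

**Lemma 1.7.** *Let $P\subset L_A$ be a finitely generated free $L$-module summand. There is a finite set of nontrivial characters of $A$ such that $P\to L_B$ is split injective whenever all of them are nontrivial on $B$.*

*Proof.* Let $A_0$ be the identity component and $A'=A/A_0$. By Proposition 1.5 the map $P\to S_{A_0}^{-1}L_A$ is split injective. By Proposition 1.3, each basis element $x$ of $P$ satisfies an equation $sx=\phi$ in $L_A$. Here $s$ is a product of classes (1.2), and $\phi$ is a polynomial over $L_{A'}$ in the $\beta_{\chi,i}$. These equations involve only a finite set $\Sigma\subset A_0^*$ of characters $\chi$. Let $R_\Sigma$ be the corresponding tensor factor of $S_{A_0}^{-1}L_A$. Then $P\to R_\Sigma$ is split injective.

Suppose that $B$ maps onto $A'$, and that the elements of $\Sigma\cup\{1\}$ remain distinct on $B\cap A_0$. Since $A'$ is finite, this says that finitely many specified nontrivial characters are nontrivial on $B$. Proposition 1.3 for $B\cap A_0\subset B$ exhibits $R_\Sigma$ as a module summand of $S_{B\cap A_0}^{-1}L_B$. The same equations describe the image of $P$ there, so $P$ splits off. ∎

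## 2. Flatness

A *Wilson $A$-space* is a space $\Omega^\infty P$ with $P$ a projective $MU_A$-module. It is a retract of a weak product of the spaces $\underline{MU}_A^{2n}$. By Proposition 1.5, the $B$-fixed points of a Wilson $A$-space form a Wilson $A/B$-space.

**Proposition 2.1.** *If $Y$ is a Wilson $A$-space, then $MU_*^A(Y)$ is even and flat over $L_A$, and $L_B\otimes_{L_A}MU_*^A(Y)\cong MU_*^B(Y)$ for all $B\subset A$.*

*Proof.* First let $A=T$ be a torus, and put $M=MU_*^T(Y)$. If $T'\subset T$ is a subtorus, inflation along a retraction $T\to T'$ shows that $M\to MU_*^{T'}(Y)$ is onto. (This is clear for weak products, and it passes to retracts.) By (1.1), the Euler classes of any part of a basis of $T^*$ form a regular sequence on $M$.

Given $B\subset T$, choose a finite subgroup $B_1\subset B$ with $B/B_1$ connected. A basis of $(T/B)^*$ is then part of a basis of $(T/B_1)^*$. Apply the previous paragraph to the Wilson $T/B_1$-space $Y^{B_1}$ and use (1.4). We find that the Euler classes of this basis form a regular sequence on $S_{B_1}^{-1}M$, and hence on $S_B^{-1}M$. By (1.1) and (1.4) the quotient is
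$$\Phi_B\otimes_{L_T}M=\Phi_B\otimes_LMU_*(Y^B),$$
which is even and projective by Wilson's theorem. It follows that $\operatorname{Tor}^{L_T}_{>0}(M,N)=0$ for every $\Phi_B$-module $N$.

The same holds for every $L_B$-module $N$, by induction on $B$. Indeed, the kernel and cokernel of $N\to S_B^{-1}N$ are unions of iterated extensions of modules over the rings $L_{B'}$, $B'\subsetneq B$. Vanishing of higher Tor passes to unions, extensions and kernels of surjections. Taking $B=T$ shows that $M$ is flat. So $M$ embeds in $S_T^{-1}M$ and is even. The base change formula follows from flatness and (1.1).

For general $A$, embed $A$ in a torus, to which the weak products extend, and pass to retracts. ∎

## 3. The Hopf ring

In this section we give a presentation of the homology of a Wilson space. For an $A$-space $Y$ put
$$\mathscr R_A(Y)=\operatorname*{colim}_{Q\to Y,\ Q\in\mathcal P_A}MU_*^A(Q).$$
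This module is generated by symbols $[f,\beta]$, linear in $\beta\in MU^A_*(Q)$, subject to $[fh,\beta]=[f,h_*\beta]$. The functor $\mathscr R_A$ preserves filtered colimits and takes products to tensor products. So $\mathscr R_A(\underline{MU}_A^\bullet)$ is a Hopf ring.

**Theorem 3.1.** *For every Wilson $A$-space $Y$, the map $\epsilon:\mathscr R_A(Y)\to MU_*^A(Y)$ sending $[f,\beta]$ to $f_*\beta$ is an isomorphism.*

### 3.1. A description in terms of tori

Suppose $Y=\prod\underline{MU}_A^{2n_i}$ is a finite product. For a torus $U$ put $Y[U]=\prod(L_U)_{-2n_i}$. Let $B_AU$ be the classifying $A$-space for $U$-bundles, which is a product of infinite projective spaces. Each $a\in Y[U]$ defines a characteristic class $f_a:B_AU\to Y$, compatibly with restriction and inflation in $A$. Put
$$\mathscr R'_A=\operatorname*{colim}_{(U,\ a\in Y[U])}MU_*^A(B_AU),$$
the colimit being taken over homomorphisms of tori.

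**Lemma 3.2.** *The maps $f_a$ induce an isomorphism $\mathscr R'_A\to\mathscr R_A(Y)$.*

*Proof.* Embed $A$ in a torus $T$. For $Q=\prod_{j=1}^k\mathbb P(V_j)$ let $U=T\times\mathbb T^k$, and let $\iota:Q\to B_AU$ classify the characters of $T$ and the tautological bundles. Write $\mathbb P(V_j)=S(V_j\otimes z_j^{-1})/\mathbb T$. The Gysin sequences of these spheres show that $L_U\to MU_A^*(Q)$ is onto, with kernel generated by Euler classes of representations of $U$. So every $f:Q\to Y$ has the form $f_a\iota$. We define the inverse by $[f,\beta]\mapsto[a,\iota_*\beta]$.

To see that this is independent of $a$, it suffices to compare $a$ with $a+c\,e(W)$, where $W=\psi_1\oplus\dots\oplus\psi_d$ and $e(W)$ vanishes on $Q$. Put
$$\tilde a=a+c\,e_{w_1}\cdots e_{w_d}\in Y[U\times\mathbb T^d],\qquad\tilde\beta=(1,\psi_1,\dots,\psi_d)_*\iota_*\beta,$$
with $w_i$ the coordinates of $\mathbb T^d$. Every multiple of $e_{w_1}\cdots e_{w_d}$ evaluates to zero on $\tilde\beta$. So $\tilde\beta$ is a sum of classes coming from the subtori $w_i=1$. On those subtori $\tilde a$ is the pullback of $a$. Hence
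$$[a+c\,e(W),\iota_*\beta]=[\tilde a,\tilde\beta]=[a,\iota_*\beta].$$

Every equivariant line bundle on $Q'\in\mathcal P_A$ is a monomial in characters and tautological bundles. So any map $Q'\to Q$ is covered by a homomorphism $U'\to U$, and the relations are respected. The two constructions are inverse to each other. ∎

### 3.2. Proof of Theorem 3.1

For $A=1$, the Hopf ring $\mathscr R_1(\underline{MU}^\bullet)$ is generated by the constants and the orientation, which satisfy the Ravenel–Wilson relation. So the isomorphism of [RW, Corollary 4.7] factors through a surjection onto it, and $\epsilon$ is an isomorphism. This extends to weak products and retracts.

Next, there is an analogue of (1.4):
$$S_B^{-1}\mathscr R_A(Y)\cong S_B^{-1}L_A\otimes_{L_{A/B}}\mathscr R_{A/B}(Y^B).\tag{3.3}$$
Both sides are colimit preserving functors of the presheaf $[-,Y]$ on $\mathcal P_A$. They agree for $Y\in\mathcal P_A$ by (1.4), since $Y^B$ is then a disjoint union of objects of $\mathcal P_{A/B}$.

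By Lemma 3.2 and Proposition 2.1, both sides of $\epsilon$ are obtained by base change from a torus. So we may take $A=T$. Let $N$ be the kernel or the cokernel of $\epsilon$.

If $\chi$ is part of a basis of $T^*$, then $e_\chi$ is injective on $N$. To see this we may suppose that $Y$ is a finite product. Inflation from $\ker\chi$ splits the Gysin sequences of $Y$ and of all the $B_TU$ compatibly. By Lemma 3.2, $\epsilon$ is therefore a map of split short exact sequences that respects the splittings, and the claim follows.

Now suppose $0\ne x\in N$. Let $\mathfrak p$ be a prime minimal over the annihilator of $x$, lying in the stratum of $B$. Then $B\neq T$, by (3.3) and the case of the trivial group. Choose $B_1\subset B$ as in §2, and let $\chi$ belong to a basis of $(T/B)^*$. By (1.4), (3.3) and the claim for $T/B_1$, the class $e_\chi$ is injective on $S_{B_1}^{-1}N$, and so on $N_{\mathfrak p}$. But $x$ is nonzero in $N_{\mathfrak p}$ and is killed there by a power of $e_\chi\in\mathfrak p$. This is a contradiction. ∎

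## 4. Elementary abelian groups

Let $V$ be an elementary abelian $p$-group of rank $r$, and $X=\underline{MU}_V^{2n}$. In this section ordinary homology has coefficients in $\mathbb F_p$. Let $\mathbb F_p[t]\subset H^*BV$ be the polynomial ring on the Chern classes $t_1,\dots,t_r$ of a basis of $V^*$. It is an $L_V$-algebra via $L_V\to MU^*BV\to H^*BV$. Give $X^V$ a CW structure with even cells. Our aim is the following.

**Proposition 4.1.** *For a finite subcomplex $K\subset X^V$, the cokernel of the restriction*
$$\operatorname{Hom}_{L_V}(MU_*^V(X),\mathbb F_p[t])\to\mathbb F_p[t]\otimes H^*K$$
*is killed by an Euler product.*

If $X$ were a finite complex this would follow from the localization theorem. In its place we use the homotopy fixed points of $X$.

### 4.1. Completion

**Lemma 4.2.** *For every finite $p$-torsion spectrum $F$, the map*
$$\pi_*(F\wedge(MU_V)^V)\to\pi_*(F\wedge MU^{BV_+})$$
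*is injective.*

*Proof.* Suppose first that $V=C_p$. Let $R_h=L/(p,v_1,\dots,v_{h-1})$, with $R_0=L$. For a ring $R$ with a formal group law put $\Lambda(R)=R((x))/[p](x)$. The map from geometric fixed points to the Tate construction is given by
$$\Phi_V\to\Lambda(L),\qquad\sum_i\beta_{k,i}y^i\mapsto[k](x)+_{MU}y\quad(0<k<p).$$
We claim that $\Phi_V\otimes_LR_h\to\Lambda(R_h)$ is injective for all $h$.

We start with $R_h\to\Lambda(R_h)$. Write $[p](x)=x^{p^h}q(x)$, so that $q(0)=v_h$ and $q\not\equiv0\bmod v_h$. Suppose $a\in R_h$ equals $qw$. Then $w\in R_h[[x]]$ and $v_h\mid a$. Reducing mod $v_h$ gives $v_h\mid w$. So $a/v_h$ is again in the kernel, and iterating gives $a=0$.

Now let $\phi\in R_h[\beta_{k,i}]$ map to zero. Consider the change of coordinate
$$g(y)=y+g_Ny^N+\dots+g_{N'}y^{N'}$$
with indeterminate coefficients. It induces a map $R_h\to R_h[g_j]$, which extends to $\Lambda(R_h)\to\Lambda(R_h[g_j])$ by $x\mapsto g(x)$. For large $N$ this map fixes the coefficients of $\phi$, for degree reasons. It sends $[k](x)+_{MU}y$ to $g([k](x)+_{MU}y)$ modulo $y^N$. So $\phi$ vanishes on the coefficients of these series, and this is an identity in the subring $\Lambda(R_h)[g_j]$.

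The elements $[k](x)$ and their differences are units of $\Lambda(R_h)$. By the Chinese remainder theorem, for large $N'$ the relevant jets of $g$ at these points can be prescribed arbitrarily over any $\Lambda(R_h)$-algebra. Hence the coefficients of $\phi$ vanish in $\Lambda(R_h)$, and $\phi=0$. This proves the claim.

Let $W$ be the cokernel of $\Phi_V\to\Lambda(L)$. Since $L$ is coherent, $L((x))$ is flat over $L$. Since $[p](x)$ is injective on $R_h((x))$, we get $\operatorname{Tor}^L_{>0}(\Lambda(L),R_h)=0$. By the claim the same holds for $W$. The Tate square gives an exact sequence
$$0\to L_V\to MU^*BV\to W\to0 .$$
By Landweber's filtration theorem [Lw], $MU_*F$ is an iterated extension of suspensions of the $R_h$. So the sequence stays exact after tensoring with $MU_*F$, and the Künneth spectral sequences collapse. This proves the lemma for $C_p$.

In general write $V=V'\times C_p$, and take a nonzero class $c$ in the source. By Proposition 1.5, $(MU_V)^{V'}$ is a projective $MU_{C_p}$-module. By the case just proved, $c$ has nonzero restriction to some finite dimensional free $C_p$-sphere $S$. So $c$ is nonzero in
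$$\pi_*^{V'}(F\wedge D(S/C_{p})_+\wedge MU_{V'}),$$
and we conclude by induction on the rank. ∎

### 4.2. Homotopy fixed points

Inflation gives a map from the trivial $V$-space $\underline{MU}^{2n}$ to $X$ which is an underlying equivalence. So $X_{hV}\simeq BV\times\underline{MU}^{2n}$, and we obtain a map
$$f:BV\times X^V\to X_{hV}\to\underline{MU}^{2n}.$$

**Lemma 4.3.** *If $c\in H_*X^V$ and $f_*(b\times c)=0$ for all $b\in H_*BV$, then $c=0$.*

*Proof.* We use two known results.

* If a space $Z$ has finitely many components and finitely many nonzero homotopy groups, all finite $p$-groups, then $T_VH^*Z\cong H^*\operatorname{Map}(BV,Z)$ [La]. In particular, evaluation embeds $H_*\operatorname{Map}(BV,Z)$ in $\operatorname{Hom}(H_*BV,H_*Z)$.
* For even $m>0$ there is a finite $p$-torsion spectrum $B(m)$ such that, naturally in the spectrum $Y$, the group $\pi_m(B(m)\wedge Y)$ is the degree $m$ part of the Dieudonné module of $H_*\Omega_0^\infty Y$ [GLM, Go]. In particular, it naturally contains the primitives of $H_m\Omega_0^\infty Y$.

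Let $Y=\Sigma^{2n}(MU_V)^V$ and $Y_k=(\tau_{\le k}\Sigma^{2n}MU/p^k)^{BV_+}$. By the first result, $c$ maps to zero in every $H_*\Omega^\infty Y_k$. By Lemma 4.2 the map $\pi_*(F\wedge Y)\to\lim\pi_*(F\wedge Y_k)$ is injective for every finite $p$-torsion $F$; there is no $\lim^1$ term because the groups are finite.

Since $\pi_0Y$ is free abelian, taking $F$ to be Moore spectra shows that the $Y_k$ separate the components of $X^V$. So it suffices to treat the identity component. A nonzero class of least degree killed by all the maps to $H_*\Omega_0^\infty Y_k$ would be primitive, and of positive even degree $m$. Taking $F=B(m)$ shows that there is none. ∎

*Proof of Proposition 4.1.* Let $U$ be the $\mathbb F_p[t]$-submodule of $\mathbb F_p[t]\otimes H^*K$ generated by the classes $f^*y$, $y\in H^*\underline{MU}^{2n}$. Each $y$ lifts to $MU$-cohomology. It therefore gives a class in $MU^*(X_{hV})$, and hence a functional $MU_*^V(X)\to MU^*BV\to\mathbb F_p[t]$. So $U$ lies in the image of the restriction.

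Specializing Milnor's coaction gives a natural multiplicative operation, with parameters $\xi_1,\dots,\xi_r$, for which
$$t_i\mapsto t_i'=t_i+\sum_{j=1}^r\xi_jt_i^{p^{N+j}}.$$
For large $N$ it is the identity on $H^*K$. So if $u(t)=f^*y$, then $u(t')\in U[\xi]$.

The Moore determinant $\det(t_i^{p^{N+j}})$ is a product of nonzero linear forms. After inverting $S_V$, the $t_i'$ may therefore replace the $\xi_j$ as polynomial variables. It follows that every coefficient of the polynomial $u$ lies in $S_V^{-1}U$. By Lemma 4.3 these coefficients span $H^*K$. ∎

## 5. Proof of the main theorem

Put $X=\underline{MU}_A^{2n}$ and $M=MU_*^A(X)$. By the base change formula of Proposition 2.1, the abelian case of Theorem 1 amounts to the following statement.

**Theorem 5.1.** *The graded $L_A$-module $M$ is free.*

This also proves Theorem 2, since together with Theorem 3.1 it gives
$$E_A^*(X)=\operatorname{Hom}_{L_A}(M,\pi_*^AE)=\lim_{Q\to X}E_A^*(Q).$$

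We argue by lexicographic induction on $(\dim A,|\pi_0A|)$, starting from Wilson's theorem. So suppose $A\ne1$. We know that $M$ is flat, and by Theorem 3.1 it is countable. We can therefore use the modules $c_i(g)$ and $C_i(g)$ of the appendix. By induction, Proposition 2.1 and (A.3),
$$M/eM\text{ is projective over }L_A/e\text{ for every Euler product }e.\tag{5.2}$$

### 5.1. Bounding torsion

Write $I$ for the kernel of $L_A\to L$. It is generated by finitely many Euler classes $t_1,\dots,t_r$.

**Lemma 5.3.** *Let $\{D_i\}$ be a tower of quotients of one finitely generated graded $L_A$-module. Suppose that*

1. *each $D_i$ is killed by some power of $I$;*
2. *the tower $\{D_i/eD_i\}$ stabilizes for every Euler product $e$;*
3. *for each prime $p$, one Euler product kills all the $D_i\otimes_L\mathbb F_p$.*

*Then one power of $I$ kills all the $D_i$. Condition 3 is automatic at $p$ unless $A$ is an elementary abelian $p$-group.*

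*Proof.* Each $D_i$ is finitely generated over $L$. So its lowest nonzero degree is that of $\bar D_i=D_i\otimes_L\mathbb Z$. Since $|t_j|=-2$, it suffices to bound these degrees from below.

By condition 2 the tower $\bar D_i/I^k\bar D_i$ stabilizes for each $k$. So $\{\bar D_i\}$ stabilizes in each degree, with limit a finitely generated graded $\mathbb Z[t]$-module $\bar D$. By conditions 2 and 3 the tower $\{\bar D_i/p\}$ stabilizes, so $\bar D/p$ is bounded below for every $p$.

The case $p=2$ shows that $\bar D$ is finite in two consecutive degrees below its generators. So a single nonzero integer kills $\bar D$ in all lower degrees. Using the primes dividing that integer, we see that $\bar D$ is bounded below.

For the last assertion, $e_{\chi^p}\equiv[p](e_\chi)$ modulo every power of $I$. So $e_{\chi^p}$ kills $D_i\otimes_L\mathbb F_p$, and it is an Euler product if $\chi^p\ne1$. ∎

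### 5.2. The induction

Give $X^A$ a CW structure with even cells. For a finite subcomplex $K$, let $G_K=L_A\otimes_LMU_*K$, and let $g_K:G_K\to M$ be the induced map.

**Proposition 5.4.** *One Euler product kills all the modules $C_i=C_i(g_K)$.*

*Proof.* Call a finite set $\mathcal B$ of proper subgroups *admissible* if there is an Euler product $e_0$ such that every $e_0C_i$ is supported on $\bigcup_{B\in\mathcal B}V(I_B)$. We must show that the empty set is admissible.

*An admissible set exists.* The complex $K$ maps into $\Omega^\infty P$ for some finite free $MU$-module summand $P$ of $\Sigma^{2n}(MU_A)^A$. Take the characters given by Lemma 1.7. If they are all nontrivial on $B$, then $\Omega^\infty P$ is a retract of $X^B$. So $MU_*K\to MU_*X^B$ is split injective, and $C_i\otimes\Phi_B=0$. The kernels of these characters therefore form an admissible set.

*An admissible set can be shrunk.* Let $B$ be a maximal member of an admissible set $\mathcal B$. We show that $B$ can be replaced by finitely many of its proper subgroups. This will finish the proof, since closed subgroups satisfy the descending chain condition.

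Put $D_i=e_0C_i$. For any Euler product $e$ we have $D_i/eD_i=e_0(C_i/ee_0C_i)$, and this tower stabilizes by (5.2). By maximality there is an $s_1\in S_B$ lying in $I_{B'}$ for all other $B'\in\mathcal B$. So each $D_i[s_1^{-1}]$ is killed by a power of $I_B$.

We claim that one power of $I_B$ kills all the $S_B^{-1}D_i$. Let $A'=A/B$, and let $\{C_i'\}$ be the tower over $L_{A'}$ associated with $K\to X^B$. Write $e_0$ as an element of $S_B$ times an Euler product $e_0'$ for $A'$, and put $D_i'=e_0'C_i'$. By (1.4) and (A.1), the towers
$$\{S_B^{-1}D_i\}\qquad\text{and}\qquad\{S_B^{-1}L_A\otimes_{L_{A'}}D_i'\}$$
are interleaved, up to a shift of degree. By faithful flatness $\{D_i'\}$ satisfies conditions 1 and 2 of Lemma 5.3 for $A'$. There are three cases.

* If $A'$ is not elementary abelian, Lemma 5.3 proves the claim.
* If $A'$ is elementary abelian and $B\ne1$, then $MU_*^{A'}(X^B)$ is projective by induction, since $X^B$ is a Wilson $A'$-space. So $\{D_i'\}$ stabilizes, and the claim follows.
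* If $A$ is an elementary abelian $p$-group and $B=1$, then Proposition 4.1 gives an Euler product $e_1$ killing every $C_i\otimes_{L_A}\mathbb F_p[t]$. Let $m$ be the rank of $G_K$. The zeroth Fitting ideal of $C_i$ kills $D_i$, and its image in $\mathbb F_p[t]$ contains $e_1^m$. So $e_1^m$ kills $D_i\otimes_{L_A}\mathbb F_p[t]$. This module is $D_i\otimes_L\mathbb F_p$, because $(L_A/I^k)\otimes_L\mathbb F_p=\mathbb F_p[t]/(t)^k$. Thus condition 3 holds and Lemma 5.3 applies.

Now choose a nontrivial $\chi\in(A')^*$, and $k$ with $e_\chi^kS_B^{-1}D_i=0$ for all $i$. The finitely generated modules $D_i/e_\chi^{k+1}D_i$ stabilize. So there is one $s\in S_B$, divisible by $s_1$, with $se_\chi^kD_i\subset e_\chi^{k+1}D_i$ for all $i$. Since $e_\chi$ is nilpotent on $D_i[s^{-1}]$, we get $e_\chi^kD_i[s^{-1}]=0$.

Replace $e_0$ by $e_\chi^ke_0$. We may then replace $B$ by the proper subgroups $B\cap\ker\psi$, for the factors $e_\psi$ of $s$. ∎

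**Corollary 5.5.** *The module $M$ is projective.*

*Proof.* Let $g:G\to M$ be a map from a finitely generated free module. By (1.4), $S_A^{-1}M=\operatorname{colim}_KS_A^{-1}G_K$. So $sg=g_Kh$ for some $K$, some $h:G\to G_K$ and some Euler product $s$. This equation holds at some stage $F_{i_0}$ of $M=\operatorname{colim}F_i$. With $e_0$ as in Proposition 5.4, for $i\ge i_0$ we have
$$c_i(g)\supset s\,c_i(g)=h^\vee c_i(g_K)\supset e_0h^\vee(G_K^\vee)\supset e_0s\,c_{i_0}(g).$$
By (5.2), the images of $F_i^\vee$ in $F_{i_0}^\vee/e_0sF_{i_0}^\vee$ stabilize. Hence so do the modules $c_i(g)+e_0s\,c_{i_0}(g)=c_i(g)$. Now apply (A.2). ∎

### 5.3. Constructing a basis

We pass from projective to free by elementary automorphisms, in the spirit of Bass [B].

Inflation gives a map from the free module $F=L_A\otimes_LMU_*\underline{MU}^{2n}$ to $M$. It is an isomorphism modulo $I$, so $M=F+I^NM$ for all $N$. It is split injective on every stratum, because $\underline{MU}^{2n}$ is a retract of every $X^B$. Since $M$ is projective, it follows that the span of any finite subset of a basis of $F$ is a summand of $M$. We regard $F$ as a submodule of $M$.

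**Lemma 5.6.** *Given a finite set $\Sigma\subset M$ and an integer $k$, there are $y_1,\dots,y_k\in F$ of arbitrarily large degrees, and functionals $\phi_1,\dots,\phi_k$ on $M$, with $\phi_i(\Sigma)=0$ and $\phi_i(y_j)=\delta_{ij}$.*

*Proof.* We first find a class $u\in MU_A^*(X)$ of positive degree and elements $b_l\in F$ with $\langle u^j,b_l\rangle=\delta_{jl}$. Let $x$ be the orientation of $\mathbb{CP}^\infty$. If $n>0$, take the tautological class, and take the $b_l$ from the map $\mathbb{CP}^\infty\to\underline{MU}^{2n}$ classifying $x^n$.

If $n\le0$, extend a basis element of $\pi_2\underline{MU}^{2n}$ to a map $\gamma$ on $\mathbb{CP}^\infty$. The homology of $\mathbb{CP}^1$ splits off $F$, and hence off $M$. So there is a $u$ with $\gamma^*u=x+\cdots$. Take the $b_l$ to be the images of the classes dual to the powers of $\gamma^*u$.

By Theorem 3.1, $\Sigma$ is supported on finitely many maps $Q\to X$ with $Q\in\mathcal P_A$. Each $MU_A^*(Q)$ is finite free. So by Cayley–Hamilton there is a homogeneous monic polynomial $q(u)$, of degree $d$ say, vanishing on all these $Q$. The functional $u^{l-d}q(u)$ vanishes on $\Sigma$, takes the value $1$ on $b_l$, and vanishes on $b_{l'}$ when $|l-l'|>d$. Choose $k$ large values of $l$, more than $d$ apart. ∎

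*Proof of Theorem 5.1.* Let $F_0\subset F$ be spanned by finitely many basis elements, and let $x\in M$. We claim that some automorphism of $M$ fixes $F_0$ pointwise and carries $x$ into $F$.

We may assume that $x$ lies in a complement of $F_0$. By projectivity $x=\sum_j\psi_j(x)m_j$, a finite sum in which the functionals $\psi_j$ vanish on $F_0$. Apply Lemma 5.6 to $x$ and a basis of $F_0$. This gives dual families $y_{ij}$, $\phi_{ij}$ for $1\le i\le r$, with $|y_{ij}|=|m_j|+2N_{ij}$ and $N_{ij}\ge0$. After subtracting multiples of the $\phi$'s from the $\psi$'s, we may assume that every $\psi$ vanishes on every $y$.

Since $M=F+I^NM$ for all $N$, we can write
$$m_j=f_j+\sum_it_i^{N_{ij}}m_{ij},\qquad f_j\in F.$$
After subtracting multiples of the $y$'s from the $m_{ij}$ and adjusting the $f_j$, we may assume that every $\phi$ vanishes on every $m_{ij}$. The two maps
$$w\mapsto w+\sum t_i^{N_{ij}}\psi_j(w)y_{ij},\qquad w\mapsto w-\sum\phi_{ij}(w)m_{ij}$$
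differ from the identity by maps of square zero, and they fix $F_0$. Applying the first and then the second sends $x$ to
$$\sum\psi_j(x)f_j+\sum t_i^{N_{ij}}\psi_j(x)y_{ij}\in F.$$
This proves the claim.

Now list generators $x_1,x_2,\dots$ of $M$. Using the claim repeatedly, we find automorphisms $\theta_k$ and an exhaustion $F_1\subset F_2\subset\cdots$ of $F$ such that $\theta_k(x_k)\in F_k$ and $\theta_{k+1}\theta_k^{-1}$ fixes $F_k$. The maps $\theta_k^{-1}|_{F_k}$ assemble to an isomorphism $F\to M$. ∎

### 5.4. Nonabelian groups

It remains to prove the converse in Theorem 1. Suppose that $MU_G\wedge X_+$ is free, where $X=\underline{MU}_G^{2n}$, and let $A\subset G$ be abelian. Then $\Phi_A\otimes_LMU_*(X^A)$ is generated over $\Phi_A$ by restrictions of $G$-equivariant classes. These are invariant under the normalizer of $A$.

The map $\Phi_A\to L[u^{\pm1}]$ sending every $\beta_{\chi,0}$ to $u$, and the other $\beta_{\chi,i}$ to $0$, is also invariant. So the normalizer acts trivially on $MU_*(X^A)$, and therefore on $\pi_0X^A=(L_A)_{-2n}$. For $k>|n|$, the elements $e_\chi^k[\mathbb{CP}^1]^{k-n}$ of this set are distinct for distinct $\chi$, as one sees in $\Phi_A$. Hence the normalizer of every closed abelian subgroup centralizes it.

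Applied to a maximal torus, this shows that the identity component $G_0$ is a central torus. By a theorem of Zassenhaus [Z], it also shows that every finite subgroup of $G$ is abelian. Since $G$ is generated by $G_0$ and a finite subgroup, $G$ is abelian. ∎

## 6. The Real theory

In this section we deduce Theorem 3. Every character of $A$ extends by complex conjugation to a Real representation of $\hat A$. The Thom spectrum $M\mathbb R_A$ is formed from the Grassmannians of sums of these representations. It has Thom isomorphisms $S^\chi\wedge M\mathbb R_A\simeq S^\rho\wedge M\mathbb R_A$, and hence Euler classes of degree $-\rho$.

### 6.1. Strongly even spectra

Following Hill and Meier [HM], call a $C_2$-spectrum *strongly even* if its underlying homotopy is even, $\pi^{C_2}_{k\rho-1}=0$, and the restriction $\pi^{C_2}_{k\rho}\to\pi_{2k}$ is an isomorphism, for all $k$. An underlying equivalence of strongly even spectra is an equivalence [HM, Lemma 3.4]. The class is closed under $S^{\pm\rho}\wedge(-)$, filtered colimits and extensions. It also contains the fiber of any map between its members that is onto on underlying homotopy.

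**Lemma 6.1.** *Let $N$ be an $M\mathbb R_T$-module with $\pi_*^TN$ even and flat over $L_T$. If the $C_2$-spectrum $\Phi^BN$ is strongly even for every $B\subset T$, then so is $N^A$ for every $A\subset T$.*

*Proof.* Induct on $\dim A$. A character $\chi$ that is nontrivial on the identity component $A_0$ is surjective, so the cofiber of $e_\chi$ on $N^A$ is $N^{\ker\chi}$. Hence the cofiber of $N^A\to S_{A_0}^{-1}N^A$ is strongly even by induction. The underlying homotopy of $N^A$ is even by flatness. So it suffices to show that $S_{A_0}^{-1}N^A$ is strongly even.

Let $j=\dim T/A$. For $A_0\subset B\subset A$ put $E_B=\prod_{i=1}^jS(\infty\chi_i)$, where the $\chi_i$ are a basis of $(T/B)^*$. This is the universal space for the subgroups $H\subset\hat T$ with $H\cap T\subset B$. By isotropy separation, the spectrum
$$\Gamma=\Sigma^j(E_{A+}\wedge S_{A_0}^{-1}N)^T$$
is a finite extension of the spectra $\Sigma^j(E_{B+}\wedge S_B^{-1}N)^T$.

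Now $\Sigma S(\infty\chi)_+=S^{\infty\chi}/S^0$ has a filtration with quotients $S^{k\chi}\wedge D(S(\chi)_+)$. So each of these spectra is a sequential colimit of extensions of spectra $S^{k\rho}\wedge\Phi^BN$. Thus $\Gamma$ is strongly even.

By flatness, the underlying homotopy of $\Gamma$ is $S_{A_0}^{-1}\pi_*^TN/(e_{\chi_1}^\infty,\dots,e_{\chi_j}^\infty)$, with $\chi_i$ the chosen basis of $(T/A)^*$. Take successively the fibers of $e_{\chi_1},\dots,e_{\chi_j}$. Each of these maps is onto on underlying homotopy, and the result is a $\rho$-suspension of $S_{A_0}^{-1}N^A$. ∎

### 6.2. Proof of Theorem 3

Embed $A$ in a torus $T$. Conjugation preserves the isotypic decomposition used in tom Dieck's computation [tD] of the fixed points of Thom spaces. So $\Phi^BM\mathbb R_T$ is a wedge of spectra $S^{k\rho}\wedge MU_{\mathbb R}\wedge(\prod BU_{\mathbb R})_+$, the product being weak. By the Schubert decomposition it is a wedge of spectra $S^{k\rho}\wedge MU_{\mathbb R}$, and these are strongly even [HHR].

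By Lemma 6.1, $(M\mathbb R_T)^B$ is strongly even. Since $L_B$ is free over $L$, it too is a wedge of spectra $S^{k\rho}\wedge MU_{\mathbb R}$.

Let $X=\Omega^\infty S^{n\rho}\wedge M\mathbb R_T$. We have shown that each $X^B$ is a weak product of the spaces $\Omega^\infty S^{k\rho}\wedge MU_{\mathbb R}$. By [HH, Theorem 2], $H\underline{\mathbb Z}\wedge X^B_+$ is a wedge of spectra $S^{k\rho}\wedge H\underline{\mathbb Z}$. The slice tower of $MU_{\mathbb R}$ [HHR] then shows that $MU_{\mathbb R}\wedge X^B_+$ is strongly even. So Lemma 6.1 applies to $N=M\mathbb R_T\wedge X_+$.

In particular, a basis of $MU_*^A(X)$, which exists by Theorem 5.1, lifts to an $\hat A$-map
$$M\mathbb R_A\wedge\bigvee S^{n_\alpha\rho}\to M\mathbb R_A\wedge X_+ .$$
This map is an $A$-equivalence. A subgroup $H\subset\hat A$ not contained in $A$ is conjugate in $\hat T$ to $\hat B$, where $B=H\cap A$. So the $B$-fixed points of both sides are strongly even $H/B$-spectra, and the map is an equivalence on $H$-fixed points as well. ∎

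## Appendix A. Notation and basic notions

**Conventions.** Subgroups are closed. Coefficient rings are graded homologically, and elements and maps are homogeneous. We write $MU_*^A(Y)=\pi_*^A(MU_A\wedge Y_+)$. A *weak product* is the colimit of the finite subproducts. The symbol $D$ denotes the Spanier–Whitehead dual, and $(-)^\vee$ the linear dual.

**Modules.** An $MU_A$-module is *free* if it is a wedge of even suspensions of $MU_A$, and *projective* if it is a retract of a free module. Since $L_A$ is even, every extension of projective modules splits. In particular, the homology of a projective space, or of the Thom space of a complex vector bundle over it, is free.

**Flat modules.** A countable flat module $M$ over a countable ring $R$ is a sequential colimit of finitely generated free modules $F_i$. A map $g:G\to M$ from a finitely generated free module lifts compatibly to the $F_i$ for large $i$. Put
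$$c_i(g)=\operatorname{image}(F_i^\vee\to G^\vee),\qquad C_i(g)=G^\vee/c_i(g).$$
The $c_i(g)$ form a decreasing chain. We use three standard facts.

* **(A.1)** The formation of $C_i(g)$ commutes with base change. Different choices give interleaved chains: each term of one contains a term of the other.
* **(A.2)** The module $M$ is projective if and only if the chain $c_i(g)$ stabilizes for every $g$. This is the Mittag-Leffler criterion of Raynaud and Gruson [RG, II.2].
* **(A.3)** If $M/\mathfrak aM$ and $M/\mathfrak bM$ are projective over $R/\mathfrak a$ and $R/\mathfrak b$, then $M/\mathfrak{ab}M$ is projective over $R/\mathfrak{ab}$. Indeed, by flatness $\operatorname{Ext}^1_R(M,-)$ vanishes on $R/\mathfrak a$-modules and on $R/\mathfrak b$-modules, and hence on their extensions.
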